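# Oracle-adaptive FDR control under arbitrary Gaussian dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider testing the means of a single Gaussian vector with unit variances and a completely unknown correlation matrix. We construct an adaptive step-up procedure that controls the false discovery rate (FDR) for every number of tests, every mean vector and every correlation matrix. When the correlations happen to be weak on average and the effects are nonnegative and bounded, it asymptotically makes the same rejections as the oracle Benjamini–Hochberg procedure that knows the proportion of true nulls. Adaptivity and protection against arbitrary correlation thus have no first-order cost. The construction rests on a dimension-free theorem: if the true nulls are substantially correlated, then the empirical distribution of the data is unlikely to fit a normal location mixture with bounded means, however the false nulls are arranged. We also show that the oracle becomes unattainable if joint normality, the point nulls, or the restriction on the effects is dropped. The constants are far too small for practical use, and the interest of the results is theoretical.

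## 1 Introduction

### 1.1 Adaptivity and dependence

Under independence, the linear step-up procedure (LSU) of Benjamini and Hochberg (1995) at level $\alpha$ has FDR $\pi_0\alpha$, where $\pi_0$ is the proportion of true nulls. An oracle knowing $\pi_0$ would run it at level $\alpha/\pi_0$. Adaptive procedures imitate this oracle by estimating $\pi_0$, and their theory under independence is well developed (Storey, 2002; Storey et al., 2004; Benjamini et al., 2006).

Blanchard and Roquain (2009) gave adaptive procedures that remain valid under positive or arbitrary dependence. With their suggested parameters, these gain power only when a first stage rejects more than half of the hypotheses. The authors suspected that control uniformly over the dependence may be too much to require. They asked whether the usual adaptive procedures can at least be justified close to independence. The available answers are of three kinds.

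- *Worst-case procedures.* The e-closure principle gives uniform improvements of the classical procedures under arbitrary dependence (Xu et al., 2025) and under positive dependence (Goeman, 2026; Ramdas, 2026). No procedure valid on these classes can reach the oracle; see Proposition 4.4.
- *Procedures using information on the dependence.* Finite-sample control is available when the dependence is known (Fithian and Lei, 2022). Asymptotic control of plug-in procedures is available when it is assumed to be weak (Storey et al., 2004; Farcomeni, 2007).
- *Bounds for unknown Gaussian correlation.* Here even the non-adaptive two-sided LSU can exceed its level (Dobriban, 2026), by a factor that is unbounded as $\alpha\to0$ (Lei, 2026). Wei (2026) proved an upper bound of order $\alpha\log(1/\alpha)$.

One would like to check weak dependence on the data, and to adapt only when the check succeeds. With a single observed vector this looks doubtful. Correlation distorts the histogram of the null statistics in ways that resemble signal (Efron, 2007), and the false nulls, whose means and correlations are arbitrary, might conceal the distortion. We show that such a check nevertheless exists.

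### 1.2 Overview of this paper

There are three contributions.

1. We prove that a goodness-of-fit test for normal mixtures certifies that the true nulls are weakly correlated, uniformly over the dimension, the means and the correlation matrix (Theorem 3.2). As a consequence, the usual adaptive procedures are asymptotically valid under every correlation matrix when they are used only after a successful test and make a positive proportion of rejections (Corollary 3.3).
2. We build a procedure with finite-sample FDR control under every correlation matrix (Theorem 4.2), which mimics the oracle under weak dependence (Theorem 4.3). For nonnegative correlations, a variant also contains the LSU at a level arbitrarily close to $\alpha$. To our knowledge, no earlier procedure combines validity under every correlation matrix with oracle power.
3. We show that three assumptions behind this result cannot be removed (Proposition 4.4).

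Section 2 sets out the framework. Section 3 presents the certificate and Section 4 the new procedures. Section 5 is a discussion. The proofs are in Section 6, and rely on lemmas on Gaussian space proved in Section 7. Links to other work are collected in remarks.

## 2 Preliminaries

### 2.1 Gaussian testing framework

We observe
$$X=\mu+Z,\qquad \mu\in\mathbb R^m,\quad Z\sim\mathcal N(0,\Sigma),$$
where $\Sigma$ is an unknown and possibly singular correlation matrix. The set of true nulls is $\mathcal H_0=\{i:\mu_i=0\}$, and $\pi_0=|\mathcal H_0|/m$. We write $\Phi$ for the standard normal distribution function, $\bar\Phi=1-\Phi$, and $\varphi_v$ for the $\mathcal N(0,v)$ density. The $p$-values are either one-sided, $p_i=\bar\Phi(X_i)$, or two-sided, $p_i=2\bar\Phi(|X_i|)$.

The dependence among the true nulls, and its realized effect, are measured by
$$\bar\rho_0=\frac1{m^2}\sum_{i,j\in\mathcal H_0}|\Sigma_{ij}|,\qquad \Delta_0=\sup_{t\in[0,1]}\Big|\frac1m\sum_{i\in\mathcal H_0}\mathbf 1\{p_i\le t\}-\pi_0t\Big| .$$

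The $p$-values are called PRDS if $u\mapsto\mathbb P(\mathbf p\in U\mid p_i=u)$ is nondecreasing for every increasing set $U$ and every $i\in\mathcal H_0$. The same monotonicity then holds when conditioning on $p_i\le u$. One-sided $p$-values are PRDS when $\Sigma$ has nonnegative entries (Benjamini and Yekutieli, 2001).

### 2.2 Procedures, errors and the oracle

A procedure maps $X$ to a set $R$ of rejected hypotheses. We put $\mathrm{FDP}(R)=|R\cap\mathcal H_0|/\max(|R|,1)$ and $\mathrm{FDR}(R)=\mathbb E\,\mathrm{FDP}(R)$.

For $c>0$, the procedure $\mathrm{LSU}(c)$ rejects $\{i:p_i\le ck/m\}$, where $k=\max\{j:p_{(j)}\le cj/m\}$ and $p_{(0)}=0$. It makes exactly $k$ rejections, is nondecreasing in $c$, and rejects everything when $c\ge1$. If $R=\mathrm{LSU}(c)$ is nonempty, then even for a random $c$,
$$\mathrm{FDP}(R)\le\pi_0c+m\Delta_0/|R|.\tag{1}$$

The *oracle* is $R^*=\mathrm{LSU}(\alpha/\pi_0)$, for a fixed $\alpha\in(0,1)$. Along a sequence of models with $m\to\infty$, a procedure $R$ *mimics the oracle* if $|R\,\triangle\,R^*|/m\to0$ in probability. We borrow this expression from Roquain and Verzelen (2022), who study an unknown null distribution.

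## 3 A certificate of weak dependence among the true nulls

### 3.1 Goodness of fit to a normal mixture

Let $\widehat F$ be the empirical distribution function of $X_1,\dots,X_m$.

**Definition 3.1.** For $B\ge1$ and $\delta>0$, $\mathrm{Fit}(B,\delta)$ is the event that some probability measure $\nu$ on $[-B,B]\cup\{-\infty,+\infty\}$ satisfies
$$\Big|\widehat F(x)-\int\Phi(x-u)\,\nu(du)\Big|\le\delta\qquad\text{for all }|x|\le1/\delta .$$

The points $\pm\infty$ allow for very large effects. The following is our main result.

**Theorem 3.2.** For every $B\ge1$ and $\eta\in(0,1)$ there is $\delta=\delta(B,\eta)>0$ such that, for all $m$, $\mu$ and $\Sigma$,
$$\bar\rho_0>\eta\quad\Longrightarrow\quad\mathbb P\big(\mathrm{Fit}(B,\delta)\big)\le\eta .$$

The conclusion cannot be extended to the false nulls. Let $X_i=\mu_i+W$, with a single standard normal $W$ and with the $\mu_i$ placed at the quantiles of $\mathcal N(0,1)$. All correlations equal one, yet $\widehat F$ converges to $\Phi(\cdot-W)$, so the fit succeeds for large $m$ whenever $|W|\le B$. Thus strong dependence can be hidden, and hidden on an event of intermediate probability. What exposes the true nulls is that they share exactly the same mean.

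### 3.2 Consequence for existing adaptive procedures

For $\lambda\in(0,1)$, Storey's estimator is $\widehat\pi_\lambda=(1+|\{i:p_i>\lambda\}|)/((1-\lambda)m)$. Consider procedures satisfying
$$R\subset\{i:p_i\le\alpha|R|/(m\widehat\pi_\lambda)\}.\tag{2}$$
These include Storey-$\lambda$, BKY06-$\lambda$, BR-1S-$\lambda$ and BR-2S-$\lambda$, in the notation of Blanchard and Roquain (2009).

**Corollary 3.3.** Fix $B\ge1$, $\lambda\in(0,1)$ and $\kappa,x>0$, and let $\delta_m\to0$ be any positive sequence. If $R$ satisfies (2), then
$$\sup_{\mu,\Sigma}\ \mathbb P\big(\mathrm{Fit}(B,\delta_m),\ |R|\ge\kappa m,\ \mathrm{FDP}(R)>\alpha+x\big)\longrightarrow0 .$$

This addresses the question of Blanchard and Roquain with closeness to independence verified on the data. It does not require the value of $\delta(B,\eta)$.

**Remark 3.4.** Hermite expansions of the empirical distribution of correlated normal variables were developed by Efron (2007) and Azriel and Schwartzman (2015). Sun and Stephens (2018) used the shape of this distortion to separate correlation from signal in an empirical Bayes model; see also Sun (2026). In that model, true and false nulls share one realized noise distribution. Theorem 3.2 makes no such assumption.

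## 4 New adaptive procedures with provable FDR control under Gaussian dependence

### 4.1 The procedures and their FDR control

Fix $\zeta\in(0,\alpha/4)$ and put $\zeta_k=2^{-k}\zeta$ for $k\ge0$. Define Storey-type estimators by $\widehat\pi^{(0)}=1$ and
$$\widehat\pi^{(k)}=\min\Big(\widehat\pi^{(k-1)},\ \frac{|\{i:p_i>1-\zeta_k\}|}{m\zeta_k}+\zeta_k\Big).$$
The plug-in procedures $R^{(k)}=\mathrm{LSU}\big((\alpha-4\zeta_k)/\widehat\pi^{(k)}\big)$ are nondecreasing in $k$. The quality of the fit decides which one is used.

**Definition 4.1.** Let $\delta_k=\delta(k,\zeta_k^8)$ be given by Theorem 3.2. Let $\hat k$ be the largest $k\in\{1,\dots,m\}$ such that $\mathrm{Fit}(k,\delta_k)$ holds and $|R^{(0)}|\ge\zeta_km$, with $\hat k=0$ if there is none. Put
$$R^+=R^{(\hat k)},\qquad R^\circ=\begin{cases}R^{(\hat k)}&\text{if }\hat k\ge1,\\ \emptyset&\text{if }\hat k=0.\end{cases}$$

**Theorem 4.2.** The following hold for every $m$ and every $\mu\in\mathbb R^m$.

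(i) For every correlation matrix, and for one- or two-sided $p$-values,
$$\mathrm{FDR}(R^\circ)\le\alpha\qquad\text{and}\qquad\mathbb P(\mathrm{FDP}(R^\circ)>\alpha)\le\zeta .$$

(ii) For every correlation matrix with nonnegative entries, and for one-sided $p$-values, $\mathrm{FDR}(R^+)\le\alpha$. Moreover $R^+$ always contains $\mathrm{LSU}(\alpha-4\zeta)$.

### 4.2 Mimicking the oracle

Call a sequence of models *regular with effect distribution $\nu$* if:

- $m^{-2}\sum_{i,j}|\Sigma_{ij}|\to0$, at any rate;
- the empirical distribution of the $\mu_i$ converges weakly to $\nu$ on $[-\infty,\infty]$;
- $\pi_0\to\nu(\{0\})\in(0,1)$.

**Theorem 4.3.** Consider a regular sequence whose effect distribution is carried by $[-B,B]\cup\{\pm\infty\}$ for some unknown $B$.

(i) If $\nu$ is carried by $[0,\infty]$ and the $p$-values are one-sided, then $R^\circ$ and $R^+$ mimic the oracle.

(ii) If the $p$-values are two-sided, put $\pi_*=\int e^{-u^2/2}\nu(du)$. Then $\mathbb P(R^\circ\supset\mathrm{LSU}(c))\to1$ for every $c<\alpha/\pi_*$.

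In (i) the oracle makes a positive proportion of true rejections, so the ratio of the powers tends to one. The likelihood ratio is monotone in this case. Under independence, the oracle therefore agrees asymptotically with the optimal rule of Sun and Cai (2007), which knows all of $\nu$. In (ii), $\pi_*$ is the infimum over $\lambda$ of the limits of $\widehat\pi_\lambda$, so $R^\circ$ is asymptotically at least as powerful as every Storey-$\lambda$ procedure.

### 4.3 Role of the assumptions

**Proposition 4.4.** Let the $p$-values be one-sided, and let $R$ mimic the oracle along all regular sequences with $\Sigma=I$ and effect distribution in a class $\mathcal V$. In each case below, for all large $m$, some model of the stated type has $\mathrm{FDR}(R)>\alpha$.

(i) *Joint normality.* $\mathcal V$ consists of the laws on $\{0,1\}$. The model has marginals $\mathcal N(\mu_i,1)$ with $\mu_i\in\{0,1\}$, and is PRDS, but need not be jointly normal.

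(ii) *Point nulls.* Here $\alpha<1/2$, and $\mathcal V$ consists of the laws on $\{0,\theta\}$, $\theta>0$. The model is Gaussian with nonnegative correlations, and every $i$ with $\mu_i\le0$ counts as a true null.

(iii) *Restriction on the effects.* Here $\alpha<\alpha_0$ for an absolute constant $\alpha_0>0$, and $\mathcal V$ consists of all laws on $[0,\infty)$. The model is that of Section 2.1, with nonnegative correlations.

By (i), no procedure that is valid under PRDS, and hence none that is valid under arbitrary dependence, has the property of Theorem 4.3(i). The construction for (iii) also shows that Theorem 3.2 is false for $B=\infty$.

## 5 Conclusion and discussion

For Gaussian statistics, FDR control uniformly over the dependence is compatible with full adaptivity to $\pi_0$. Weak dependence of the true nulls need not be assumed, because the observed vector can certify it.

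The result has clear limits. Our proof yields an extremely small $\delta(B,\eta)$, so that $\hat k=0$ should be expected at any realistic $m$. We obtain no useful rate of convergence. The power statement concerns a positive proportion of false nulls, which is the regime where adapting to $\pi_0$ matters, and it says nothing under strong dependence.

Three questions seem natural. What is the true size of $\delta(B,\eta)$? Which tail condition on $\nu$ separates Theorem 4.3 from Proposition 4.4(iii)? Does the latter hold at every level $\alpha$?

## 6 Proofs of the results

### 6.1 Proofs for Section 3

Let $G$ be an auxiliary standard normal variable. For $s\in[0,1]$ put $\mathrm{He}_n(x;s)=\mathbb E(x+\mathrm i\sqrt s\,G)^n$. Then $\mathrm{He}_n=\mathrm{He}_n(\cdot\,;1)$ is the usual Hermite polynomial, $\mathrm{He}_n(x;0)=x^n$, and
$$\mathrm{He}_n(x+t;s)=\sum_k\binom nk\mathrm{He}_k(x;s)t^{n-k},\qquad \mathbb E\,\mathrm{He}_n(x+\sqrt{1-s}\,G)=\mathrm{He}_n(x;s).\tag{3}$$
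For a deterministic index set $J\supset\mathcal H_0$, write $\langle y\rangle=m^{-1}\sum_{i\in J}y_i$. Let $\Sigma_0$ be the restriction of $\Sigma$ to $\mathcal H_0$. We first prove a version of Theorem 3.2 for Hermite moments.

**Proposition 6.1.** For every $B\ge1$ and $\eta\in(0,1)$ there is $N$ such that, for all $m,\mu,\Sigma$ and $J$,
$$\mathbb P\big(|\langle\mathrm{He}_n(X)\rangle|\le B^n\text{ for all }n\le N\big)\ge\eta\quad\Longrightarrow\quad\|\Sigma_0\|_{\rm op}\le\eta m .$$

**Proof.** Call the event $\mathcal E$ and assume $\mathbb P(\mathcal E)\ge\eta$. Write $Z_i=a_i\cdot W$, with unit vectors $a_i$ and $W\sim\mathcal N(0,I_m)$. Choose a unit vector $v$ with $\sum_{i\in\mathcal H_0}(a_i\cdot v)^2=\|\Sigma_0\|_{\rm op}$.

Put $\gamma=\eta/3$ and $A=12/\eta$. We shall choose constants $C_1,K,\beta,\Lambda,\varepsilon$ in this order, each depending only on $B$ and $\eta$. We take $N=\Lambda D$, where $\Lambda$ is a multiple of 8 and the integer $D$ is chosen last. Below, $o(1)$ refers to $D\to\infty$ and is uniform in $m,\mu,\Sigma,J$.

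*Step 1: moments of the means.* Let $2\le n\le N$ be even. By (3), $x^n=\mathbb E\,\mathrm{He}_n(x+G)$, so on $\mathcal E$,
$$\langle X^n\rangle\le\mathbb E(B+|G|)^n\le(B+\sqrt n)^n .$$
By Markov's inequality, $\langle Z^n\rangle\le(2/\eta)n^{n/2}$ with probability at least $1-\eta/2$. Some outcome satisfies both bounds, so Minkowski's inequality bounds the deterministic quantity $\langle\mu^n\rangle$. Using Hölder's inequality for odd $n$, we obtain $C_1\ge1$ such that
$$\big\langle\mathbb E(|\mu|+|G|)^n\big\rangle\le(C_1\sqrt n)^n,\qquad1\le n\le N.\tag{4}$$

*Step 2: integrating out all but a few directions.* Consider the polynomial
$$P(t,x)=\langle\mathrm{He}_N(\mu+t+a\cdot x)\rangle,\qquad(t,x)\in\mathbb R\times\mathbb R^m .$$
By (3), $|P(G,W)|\le(B+1)^N$ on $\mathcal E\cap\{|G|\le1\}$, which has probability at least $\eta/2$. By (11) in Section 7 and Markov's inequality, there is $M=M(B,\eta)\ge1$ with $\mathbb P(|P(G,W)|>M^N)\le1/200$.

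Let $\varepsilon\in(0,1)$ and $r=\varepsilon\sqrt N$. Apply Lemma 7.3, adding the vectors $(1,0)$ and $(0,v)$ to the subspace it provides. The enlarged subspace is $\mathbb R\times F$, where $v\in F\subset\mathbb R^m$ and $\dim F$ is bounded in terms of $\varepsilon$. Put $s_i=|\Pi_Fa_i|^2$, where $\Pi_F$ is the orthogonal projection. By (3), the conclusion of the lemma reads, for large $D$,
$$\big|\langle\mathrm{He}_N(\mu+t+a\cdot w;s)\rangle\big|\le(50Mr)^N\qquad(w\in F,\ t^2+|w|^2\le r^2).$$

Set $w=u\theta$ and average over $\theta$ uniform on the unit sphere of $F$. This gives a polynomial in $(t,u)$ obeying the same bound on $[-r/2,r/2]^2$. For $n+2k+l=N$, its coefficient of $t^lu^{2k}$ is
$$\frac{N!}{n!\,(2k)!\,l!}\ \mathbb E\big[(\theta\cdot v)^{2k}\big]\ \langle s^k\,\mathrm{He}_n(\mu;s)\rangle .$$

A polynomial of degree at most $N$ that is bounded by 1 on $[-1,1]$ is bounded by $(1+\sqrt2)^N$ on the unit circle (Bernstein's lemma). Its coefficients are therefore at most $3^N$. Applying this in each variable bounds the displayed coefficient by $(900M)^Nr^n$. Also $\mathbb E(\theta\cdot v)^{2k}\ge2^{-N}\mathbb P(|\theta\cdot v|\ge1/2)\ge4^{-N}$ for large $D$. With $K=3600M$ we conclude that
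$$\big|\langle s^k\,\mathrm{He}_n(\mu;s)\rangle\big|\le K^N(\varepsilon\sqrt N)^n\qquad(n+2k\le N).\tag{5}$$
It is essential that $K$ does not depend on $\varepsilon$.

*Step 3: a band of frequencies.* Let $\chi(s)=\mathbb P(\mathrm{Bin}(D,s)\ge\gamma D/2)$. This is a polynomial of degree at most $D$ whose coefficients have absolute sum at most $3^D$. We claim that
$$\sup_{\sqrt D\le|\xi|\le A\sqrt D}\big|\langle\chi(s)e^{\mathrm i\xi\mu}\rangle\big|=o(1).\tag{6}$$

Fix $\xi$ in this band and put $c=\gamma^2/8$. We have
$$0\le\chi(s)e^{-s\xi^2/2}\le e^{-cD}\qquad(0\le s\le1).\tag{7}$$
For $s\le\gamma/4$ this follows from Hoeffding's inequality, and for $s\ge\gamma/4$ from the exponential factor.

Put $U_n=(\mathrm i\xi)^n\mathrm{He}_n(\mu;s)/n!$ and $C_2=(eAC_1)^2$. By (4), for $1\le n\le N$,
$$\langle|U_n|\rangle\le(C_2D/n)^{n/2},\qquad\text{and hence}\qquad\sum_{n\le N}\langle|U_n|\rangle\le\sum_{n\ge0}\frac{(C_2D)^{n/2}}{\sqrt{n!}}\le\sqrt2\,e^{C_2D}.\tag{8}$$
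The last step is the Cauchy–Schwarz inequality. Since $e^{\mathrm i\xi\mu}=e^{-s\xi^2/2}\,\mathbb E\,e^{\mathrm i\xi(\mu+\mathrm i\sqrt sG)}$, Taylor's formula gives
$$\chi(s)e^{\mathrm i\xi\mu}=\chi(s)e^{-s\xi^2/2}\Big(\sum_{n\le\beta D}U_n+\sum_{\beta D<n<N/2}U_n+\mathrm{Rem}\Big).$$
We bound the three contributions.

(a) By (7) and (8), the first sum contributes at most $e^{-cD}(1+\beta D)(C_2/\beta)^{\beta D/2}$. Choose $\beta\in(0,1)$ with $(C_2/\beta)^{\beta/2}\le e^{c/2}$. This contribution is then $o(1)$.

(b) We have
$$|\mathrm{Rem}|\le\frac{|\xi|^{N/2}}{(N/2)!}\,\mathbb E\big[(|\mu|+|G|)^{N/2}e^{|\xi G|}\big].$$
By the Cauchy–Schwarz inequality and (4), $\langle|\mathrm{Rem}|\rangle\le\sqrt2\,e^{A^2D}(4C_2/\Lambda)^{\Lambda D/4}$.

In front of the second sum, replace $e^{-s\xi^2/2}$ by its Taylor polynomial in $s$ of degree $N/8-1$. The error on $[0,1]$ is at most $(4eA^2/\Lambda)^{N/8}$. By (8), the replacement costs at most $\sqrt2\,e^{C_2D}(4eA^2/\Lambda)^{\Lambda D/8}$. Choose $\Lambda$ so large that both of these bounds are $o(1)$.

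(c) The weight in front of the second sum is now a polynomial in $s$ of degree at most $D+N/8\le N/4$. Its coefficients have absolute sum at most $3^De^{A^2D/2}$. So (5) applies to every term, and the contribution is at most
$$3^De^{A^2D/2}K^{\Lambda D}\sum_{n>\beta D}\frac{(|\xi|\varepsilon\sqrt N)^n}{n!}\le\big(3e^{A^2/2}K^\Lambda\big)^D\sum_{n>\beta D}\Big(\frac{eA\varepsilon\sqrt\Lambda}{\beta}\Big)^n .$$
Choose $\varepsilon$ so small that this is $o(1)$. This proves (6).

*Step 4: isolating the true nulls.* Integrate $\langle\chi(s)e^{\mathrm i\xi\mu}\rangle$ against the triangular probability density on $[-A\sqrt D,A\sqrt D]$. The Fourier transform of this density is nonnegative and equals 1 at zero. The density gives mass at most $2/A$ to $\{|\xi|<\sqrt D\}$. Hence, by (6),
$$\langle\chi(s)\mathbf 1\{\mu=0\}\rangle\le2/A+o(1).$$
For large $D$ we have $\chi\ge1/2$ on $[\gamma,1]$, so $s\le\gamma+2\chi(s)$ on $[0,1]$. Since $v\in F$, we have $(a_i\cdot v)^2\le s_i$. Therefore, for large $D$,
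$$\|\Sigma_0\|_{\rm op}/m\le\langle s\,\mathbf 1\{\mu=0\}\rangle\le\gamma+4/A+o(1)\le\eta.\qquad\blacksquare$$

Step 4 is the classical Fourier detection of an atom, used for estimating $\pi_0$ by Jin (2008).

**Proof of Theorem 3.2.** Suppose $\bar\rho_0>\eta$. By the Cauchy–Schwarz inequality,
$$\bar\rho_0^{\,2}\le m^{-2}\operatorname{tr}\Sigma_0^2\le\|\Sigma_0\|_{\rm op}/m .$$
Let $N$ be given by Proposition 6.1 for the pair $(B+1,\eta^2/2)$. For every $J\supset\mathcal H_0$, the event
$$\mathcal E_J=\{|\langle\mathrm{He}_n(X)\rangle|\le(B+1)^n\text{ for all }n\le N\}$$
then has probability less than $\eta/2$.

Let $\psi(x)=C_N(1+|x|)^N$ dominate all $|\mathrm{He}_n(x)|$, $n\le N$. For $\nu$ as in Definition 3.1, put $f_\nu(x)=\int_{[-B,B]}\varphi_1(x-u)\nu(du)$. By (3), $|\int\mathrm{He}_nf_\nu|\le B^n$. Choose $T$ such that
$$\sup_\nu\int_{|x|>T}\psi f_\nu\le\frac18,\qquad\mathbb E\big[\psi(3G)\mathbf 1\{|G|>T\}\big]\le\frac\eta8,$$
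and take $J=\{i:|\mu_i|\le2T\}$. Checking the cases $i\in J$ and $i\notin J$ gives
$$|\mathrm{He}_n(X_i)|\,\big|\mathbf 1\{i\in J\}-\mathbf 1\{|X_i|\le T\}\big|\le\psi(X_i)\mathbf 1\{T<|X_i|\le3T\}+\psi(3Z_i)\mathbf 1\{|Z_i|>T\}.$$
Consequently,
$$|\langle\mathrm{He}_n(X)\rangle|\le\Big|\int_{|x|\le T}\mathrm{He}_n\,d\widehat F\Big|+\int_{T<|x|\le3T}\psi\,d\widehat F+\frac1m\sum_i\psi(3Z_i)\mathbf 1\{|Z_i|>T\}.$$

Take $\delta<1/(3T)$ small in terms of $N$ and $T$. On $\mathrm{Fit}(B,\delta)$, integration by parts shows that replacing $d\widehat F$ by $f_\nu\,dx$ changes the first two terms by at most $1/4$ in total. Their sum is thus at most $B^n+1/2$. The last term exceeds $1/2$ with probability at most $\eta/4$. As $B^n+1\le(B+1)^n$ for $n\ge1$, and the case $n=0$ is trivial, we get
$$\mathbb P(\mathrm{Fit}(B,\delta))\le\mathbb P(\mathcal E_J)+\eta/4\le\eta.\qquad\blacksquare$$

**Proof of Corollary 3.3.** Fix $y,\eta\in(0,1)$. Once $\delta_m\le\delta(B,\eta)$, Theorem 3.2 and Lemma 7.1 give
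$$\mathbb P(\mathrm{Fit}(B,\delta_m),\ \Delta_0>y)\le\max(\eta,7\eta/y^3)$$
for all $\mu$ and $\Sigma$. As $\eta$ is arbitrary, this probability tends to zero uniformly.

Next, $\widehat\pi_\lambda\ge\pi_0-\Delta_0/(1-\lambda)$. With $t=\min(1,\alpha|R|/(m\widehat\pi_\lambda))$, condition (2) yields
$$|R\cap\mathcal H_0|/m\le\pi_0t+\Delta_0\le\alpha|R|/m+2\Delta_0/(1-\lambda).$$
It remains to take $y<\kappa x(1-\lambda)/2$. $\blacksquare$

### 6.2 Proofs for Section 4

**Proof of Theorem 4.2.** We may assume $\mathcal H_0\neq\emptyset$, so that $\bar\rho_0>0$. Let $k_*$ be the largest $k\ge1$ with $\bar\rho_0\le\zeta_k^8$, or $k_*=0$ if there is none. This index is deterministic. Put $\zeta_*=\zeta_{k_*}$. By Theorem 3.2,
$$\mathbb P(\hat k>k_*)\le\sum_{k>k_*}\zeta_k^8\le\zeta_* .$$
If $k_*=0$, this proves (i). It also proves (ii), because $\mathrm{FDR}(R^{(0)})\le\alpha-4\zeta$ under PRDS.

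Suppose $k_*\ge1$. By Lemma 7.1, $\mathbb P(\Delta_0>\zeta_*^2)\le7\zeta_*^2\le\zeta_*$. Thus the event
$$\Omega=\{\hat k\le k_*,\ \Delta_0\le\zeta_*^2\}$$
has probability at least $1-2\zeta_*$. On $\Omega$, for $1\le k\le k_*$, we have $|\{i:p_i>1-\zeta_k\}|/m\ge\pi_0\zeta_k-\zeta_k^2$. Hence $\widehat\pi^{(\hat k)}\ge\pi_0$ on $\Omega$.

Let $S=\{|R^{(0)}|<\zeta_*m\}$. On $\Omega\cap S$ we have $\hat k=0$. On $\Omega\cap S^c$, inequality (1) gives
$$\mathrm{FDP}(R^{(\hat k)})\le\alpha-4\zeta_{\hat k}+\zeta_*\le\alpha-3\zeta_* .$$
So $\mathrm{FDP}(R^\circ)\le\alpha-3\zeta_*$ on $\Omega$. Since $\mathbb P(\Omega^c)\le2\zeta_*\le\zeta$, both claims in (i) follow.

For (ii) we truncate the telescoping argument of Benjamini and Yekutieli (2001). Put $c=\alpha-4\zeta$, $t_j=cj/m$ and $Y=|R^{(0)}|$. By PRDS, $\mathbb P(Y\le j\mid p_i\le t)$ is nondecreasing in $t$ for $i\in\mathcal H_0$. For every integer $1\le l\le m$,
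$$\begin{aligned}\mathbb E\big[\mathrm{FDP}(R^{(0)})\mathbf 1\{Y\le l\}\big]&=\frac cm\sum_{i\in\mathcal H_0}\sum_{j=1}^l\mathbb P(Y=j\mid p_i\le t_j)\\&\le\frac cm\sum_{i\in\mathcal H_0}\mathbb P(Y\le l\mid p_i\le t_l)\ \le\ c\,\mathbb P(Y\le l).\end{aligned}$$
The final bound is trivial for $l=0$. Therefore
$$\mathrm{FDR}(R^+)\le(\alpha-4\zeta)\,\mathbb P(S)+(\alpha-3\zeta_*)\,\mathbb P(S^c)+2\zeta_*\le\alpha.\qquad\blacksquare$$

**Proof of Theorem 4.3.** Limits of random quantities are in probability. By (10) in Section 7 and regularity, $\widehat F(x)\to\int\Phi(x-u)\nu(du)$ for each $x$. By monotonicity, the convergence is uniform on compact sets. Likewise, the empirical distribution function of the $p$-values converges to a function $\Psi$, uniformly on compact subsets of $(0,1]$.

In the one-sided case, $\Psi'(t)=\int_{\mathbb R}e^{uz-u^2/2}\nu(du)$ with $z=\bar\Phi^{-1}(t)$. In the two-sided case, $\Psi'(t)=\int_{\mathbb R}e^{-u^2/2}\cosh(uz)\nu(du)$ with $z=\bar\Phi^{-1}(t/2)$. In both cases $\Psi$ is concave, and $\Psi(t)/t$ decreases strictly from $\infty$ to 1. The value $\Psi'(1-)$ equals $\nu(\{0\})$ in (i) and $\pi_*$ in (ii).

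For $c<1$, let $t(c)$ be the positive solution of $\Psi(t)=t/c$. The threshold of $\mathrm{LSU}(c)$ is the last point at which the empirical distribution function is at least $t/c$, so it converges to $t(c)$ (compare Genovese and Wasserman, 2002). Thus $|\mathrm{LSU}(c)|/m\to h(c)$, where $h(c)=t(c)/c$ for $c<1$ and $h(c)=1$ otherwise. The function $h$ is positive and continuous.

For each fixed $k\ge B$ with $\zeta_k<h(\alpha-4\zeta)$, both conditions of Definition 4.1 hold with probability tending to one. Hence $\hat k\to\infty$. For each fixed $k\ge1$ it follows that
$$\widehat\pi^{(\hat k)}\le\frac{1-\Psi(1-\zeta_k)}{\zeta_k}+\zeta_k+o_{\mathbb P}(1).$$
Letting $k\to\infty$ gives $\widehat\pi^{(\hat k)}\le\Psi'(1-)+o_{\mathbb P}(1)$. This proves (ii).

In case (i), $\bar\rho_0\to0$ implies $k_*\to\infty$. By the previous proof, $\widehat\pi^{(\hat k)}\ge\pi_0$ with probability tending to one. The levels of $R^{(\hat k)}$ and $R^*$ therefore both tend to $\alpha/\nu(\{0\})$. These two sets are nested, and their sizes divided by $m$ have the same limit. $\blacksquare$

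**Proof of Proposition 4.4.** Means drawn independently from $\nu$ almost surely form a regular sequence. So the hypothesis has the following consequence. If the $X_i$ are i.i.d. with density $\varphi_1*\nu$, where $\nu\in\mathcal V$ and $0<\nu(\{0\})<1$, then $R$ differs from $\{i:p_i\le t_\nu\}$ in $o_{\mathbb P}(m)$ indices, where $t_\nu$ is the limiting oracle threshold. If $\nu(\{0\})>\alpha$, the limiting proportion of rejections is $\nu(\{0\})t_\nu/\alpha$. If $\nu(\{0\})<\alpha$, it is 1.

In each construction, the parameters of the coordinates are drawn independently, and the $X_i$ are i.i.d. given a latent variable. It suffices to show that the FDR, averaged over the parameters, has lower limit greater than $\alpha$.

*(i)* Let $F$ be the distribution function of $p_i$ when $\mu_i=1$. Fix $\pi\in(\alpha,1)$, and a number $t_0<1$ above the limiting oracle threshold for null proportion $\pi$. For small $b>0$ put
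$$c=F(t_0)/t_0-1>0,\qquad u(t)=b\min(ct,\,F(t)-t),\qquad v(t)=b(F(t)-t)-u(t).$$
The function $u$ is concave with derivative $O(b)$. The function $v$ is nonnegative and $|v'|\le O(b)F'$.

Let each hypothesis be true with probability $\pi$, and draw one fair sign. Given the sign $\pm$, draw the $p$-values independently, with distribution function $t\pm u(t)$ for true nulls and $F\pm\pi v/(1-\pi)$ for false nulls. These are distribution functions for small $b$, and the marginals of $X_i=\bar\Phi^{-1}(p_i)$ are as required. All $p$-values are stochastically larger under the sign $-$. For a true null, the probability of this sign given $p_i=t$ is $(1-u'(t))/2$, which is nondecreasing. Hence PRDS holds for every set of true nulls.

Given the sign, the $p$-values are i.i.d. with distribution function $\pi_\pm t+(1-\pi_\pm)F(t)$, where $\pi_\pm=\pi(1\mp b)$. For small $b$, both oracle thresholds are below $t_0$. The FDP therefore converges to $\alpha(1\pm bc)/(1\mp b)$. Its average over the sign is $\alpha(1+b^2c)/(1-b^2)>\alpha$.

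For (ii) and (iii) we take
$$X_i=\mu_i+a_iW+(1-a_i^2)^{1/2}G_i,$$
with independent standard normals $W,G_1,G_2,\dots$ and i.i.d. pairs $(\mu_i,a_i)\in\mathbb R\times[0,1]$.

*(ii)* Fix $\pi\in(\alpha,1/2)$. With probability $\pi$ let $(\mu_i,a_i)=(0,0)$. Otherwise let $a_i=a$ and $\mu_i\sim\mathcal N(1,a^2)$. Given $W=w$, the data are i.i.d. from $\pi\mathcal N(0,1)+(1-\pi)\mathcal N(1+aw,1)$.

Put $q=\bar\Phi(1/a)$. For $w>-1/a$, with oracle threshold $t_w$, the FDP converges to
$$\alpha+\alpha q\,\frac{1-\pi}{\pi}\cdot\frac{\mathbb P(p_i\le t_w\mid\mu_i<0,\,W=w)}{t_w}.$$
For fixed $w$, the last ratio tends to 1 as $a\to0$. By Fatou's lemma, the lower limit of the FDR is at least
$$\alpha(1-q)+\alpha q\big((1-\pi)/\pi-o(1)\big)\qquad(a\to0).$$
This exceeds $\alpha$ for small $a$.

*(iii)* Put $b=10^{-4}$. In this part $C$ denotes absolute constants.

*An approximation.* We first construct, for each $K\ge0$, a $C^K$ function $\sigma_K$ supported in $[0,C\sqrt{K+2}]$ and a positive measure $\omega_K$ on $[0,\infty)$. Writing $h_K=\varphi_{1/4-b}-\varphi_{1/4}*\sigma_K$, they will satisfy
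$$\|\sigma_K^{(K)}\|_\infty\le C^{K+1}(K+2)^{K/2},\qquad|h_K|\le\varphi_{1/4}*\omega_K,\qquad\|\omega_K\|\le Ce^{-20K}.\tag{9}$$

Let $j=K+2$ and $n=20j/b$. The function
$$f(y)=e^{-10j\log^2y}\Big(\frac{\log y}{y-1}\Big)^j$$
is analytic off $(-\infty,0]$, and decays faster than any power at 0 and at $\infty$. On either side of the cut, $|f(-e^v)|\le e^{j(100-9v^2)}$. Let $c_k$ be its Taylor coefficients at 1. Collapsing Cauchy's integral onto the cut gives
$$\sum_{k\ge k_0}|c_k|\le\frac1\pi\int_{\mathbb R}e^{j(100-9v^2)}(1+e^v)^{-k_0}\,dv .$$
For $k_0=0$ this is at most $e^{100j}$. For $k_0=10^4j$, splitting at $|v|=4$ shows that it is at most $e^{-28j}$. So the Taylor polynomial $p(y)=\sum_lp_ly^l$ of degree less than $10^4j$ is within $e^{-28j}$ of $f$ on $|y-1|<1$. It also satisfies $\sum_l|p_l|\le2^{10^4j}e^{100j}\le e^{n/20}$.

Take the signed measure with masses $p_l$ at the points $l/\sqrt n$, and convolve it with $j$ uniform densities on $[0,1/\sqrt n]$. Call the result $\sigma_K$. It is supported in $[0,\sqrt n]$ and satisfies the first bound in (9). With $y=e^{-z/\sqrt n}$, its Laplace transform is $S(z)=p(y)(\sqrt n(1-y)/z)^j$.

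Let $z=\lambda+\mathrm i\xi$ with $\lambda\ge0$. If $|\xi|\le\sqrt n$, then $|y-1|<1$, and so $|e^{-bz^2/2}-S(z)|\le e^{-28j}$. If $|\xi|>\sqrt n$, this difference is at most $2e^{\xi^2/20}$. Now
$$\int e^{-zx}h_K(x)\,dx=e^{z^2/8}\big(e^{-bz^2/2}-S(z)\big).$$
Inversion along $\operatorname{Re}z=\lambda$ gives $|h_K(x)|\le Ce^{-28j}e^{\lambda x+\lambda^2/8}$. Taking $\lambda=-4x$ yields $|h_K(x)|\le Ce^{-28j}\varphi_{1/4}(x)$ for $x\le0$. Taking $\lambda=0$ yields $|h_K|\le Ce^{-28j}$ everywhere. For $x\ge2\sqrt n$, the support of $\sigma_K$ gives $|h_K(x)|\le Ce^{-x^2/4}$. Thus (9) holds if $\omega_K$ has mass $C\sup_{[l,l+1]}|h_K|$ at each integer $l\ge0$, and an additional mass $Ce^{-28j}$ at 0.

*The model.* Let $\ell_K$ be the signed measure of Lagrange weights that extrapolates from $K$ equally spaced nodes of $[1/2,1]$ to the point $\sqrt b$, with $\ell_0=0$. Its total variation is at most $(4e)^K$. The difference $\tau_K=\ell_{K+1}-\ell_K$ annihilates polynomials of degree less than $K$. For $w\in(0,1]$, the interpolation remainder formula gives
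$$\varphi_{1-b}(x-\sqrt b\,w)=\sum_{K\ge0}\int\varphi_{1-b}(x-aw)\,\tau_K(da).$$

Put $g_w(x)=\sum_K\int\sigma_K(x-aw)\tau_K(da)$. By Taylor's formula, the $K$th term is at most $2(4e)^K\|\sigma_K^{(K)}\|_\infty/K!$. By (9), there is therefore an integrable $g$, supported in $[0,\infty)$, with $|g_w|\le g$ for all $w\in(0,1]$.

Consider the measure on pairs $(\mu,a)$ consisting of a unit mass at $(0,\sqrt b)$, the density $g(\mu)$ at $a=0$, and
$$\sum_{K\ge0}\Big[(\varphi_{a^2}*\omega_K)(\mu)\,|\tau_K|(da)-(\varphi_{a^2-1/4}*h_K)(\mu)\,\tau_K(da)\Big]d\mu ,$$
where convolution with $\varphi_0$ is the identity. By (9), this measure is nonnegative and finite. Multiply it by the constant $\epsilon>0$ that makes it a probability, and use it as the law of $(\mu_i,a_i)$.

Since $\varphi_{3/4}*h_K=\varphi_{1-b}-\varphi_1*\sigma_K$, the density of $X_i$ given $W=w\in(0,1]$ is $\varphi_1*\nu_w$, where
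$$\nu_w=\epsilon\Big(g+g_w+\sum_K\int\omega_K(\cdot-aw)\,|\tau_K|(da)\Big)$$
is a probability measure on $(0,\infty)$. The data therefore look like an independent sample with no true nulls. In fact, a proportion $\epsilon$ of the hypotheses are true nulls with pairwise correlation $b$.

Finally, replace each pair $(\mu_i,a_i)$ by $(0,0)$ with probability $\alpha/2$. On $\{0<W\le1\}$, which has probability above $1/3$, the apparent null proportion is $\alpha/2$. On this event $R$ rejects all but $o_{\mathbb P}(m)$ hypotheses, and its limiting FDP is at least $\epsilon$. The claim follows with $\alpha_0=\epsilon/3$. $\blacksquare$

## 7 Probabilistic lemmas

In this section $W$ is a standard Gaussian vector of arbitrary finite dimension, and $\|\cdot\|_q$ is the associated $L^q$ norm. We write $f=\sum_kf_k$ for the Wiener chaos decomposition, and
$$T_\rho f(y)=\mathbb Ef(\rho y+\sqrt{1-\rho^2}\,W)=\sum_k\rho^kf_k(y).$$
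We use the following classical facts. For the first two, Mehler's formula and the product formula for multiple integrals, see Janson (1997).

- If $(G,G')$ is standard bivariate normal with correlation $\rho$, then
$$|\mathrm{Cov}(f(G),g(G'))|\le|\rho|\,\big(\mathrm{Var}f(G)\,\mathrm{Var}\,g(G')\big)^{1/2}.\tag{10}$$
- Hypercontractivity: $\|P\|_q\le(q-1)^{k/2}\|P\|_2$ if $q\ge2$ and $\deg P\le k$.
- The Maurey–Pisier inequality (Pisier, 1986): $\|P-\mathbb EP\|_q\le\frac\pi2\sqrt q\,\big\||\nabla P|\big\|_q$ for $q\ge2$.
- Pólya's inequality (Pólya, 1928): if a real polynomial of degree at most $N$ is bounded by $b$ on a subset of $\mathbb R$ of measure $\ell>0$, its coefficient of degree $N$ is at most $b(4/\ell)^N$ in absolute value.
- Carbery and Wright (2001, Theorem 8 with $q=1$): for an absolute constant $C$, if $\deg P\le N$ and $b>0$, then
$$\mathbb E|P(W)|^{1/N}\cdot\mathbb P(|P(W)|\le b^N)\le Cb.\tag{11}$$

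**Lemma 7.1.** For $x\in(0,1]$, $\mathbb P(\Delta_0>x)\le7\bar\rho_0/x^3$.

**Proof.** By (10), the difference appearing in the definition of $\Delta_0$ has variance at most $\bar\rho_0/4$ at each $t$, and it is centered. Put $l=\lceil2/x\rceil\le3/x$. If this difference is at most $1/l$ in absolute value at all multiples of $1/l$, then $\Delta_0\le2/l\le x$. By Chebyshev's inequality and a union bound, this fails with probability at most $l^3\bar\rho_0/4$. $\blacksquare$

The next lemma says that, for small $\rho$, the large deviations of $T_\rho f$ come from a bounded number of directions.

**Lemma 7.2.** For every $L\ge1$ there are $d$ and $\rho_0>0$ with the following property. For every $f$ with $\|f\|_2\le1$, there is a subspace $V$ of dimension at most $d$ such that
$$\mathbb P\big(|T_\rho f(W)|>4,\ |\Pi_VW|\le1/\rho\big)\le e^{-L/\rho^2}\qquad(0<\rho\le\rho_0).$$

**Proof.** Assume $\rho\le1/10$, and put $q=2L/\rho^2$ and $k_0=\lceil60L\rceil$. The matrices $\Gamma_k=\mathbb E[\nabla f_k\nabla f_k^{\mathsf T}]$ have trace $k\|f_k\|_2^2$. For $\kappa>0$ to be chosen, let $V$ be spanned by the eigenvectors of $\sum_{k\le k_0}\Gamma_k$ with eigenvalue above $\kappa$. Then $\dim V\le d:=\lceil k_0/\kappa\rceil$. Decompose
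$$f=u+\sum_{k=1}^{k_0}v_k+\sum_{k>k_0}f_k,\qquad u=\sum_{k\le k_0}\mathbb E[f_k\mid\Pi_VW],\quad v_k=f_k-\mathbb E[f_k\mid\Pi_VW].$$

*The part $u$.* It depends only on $x=\Pi_VW$, and $\|u\|_2\le1$. Let $h_\iota$ be the orthonormal Hermite polynomials on $V$. The Cauchy–Schwarz inequality and Mehler's formula give
$$|T_\rho u(x)|^2\le\sum_\iota\rho^{2|\iota|}h_\iota(x)^2\le(1-\rho^4)^{-d/2}e^{\rho^2|x|^2}.$$
So $|T_\rho u|\le2$ when $|x|\le1/\rho$ and $\rho$ is small in terms of $d$.

*The high degrees.* Put $q_k=2+2q/k$. By hypercontractivity and Markov's inequality,
$$\mathbb P\big(|f_k|>(eq_k)^{k/2}\big)\le e^{-kq_k/2}=e^{-k-q}.$$
For $k>k_0$ we have $e\rho^2q_k=2e\rho^2+4eL/k\le1/4$. Hence $\sum_{k>k_0}\rho^k|f_k|\le1$ outside an event of probability at most $e^{-q}$.

*The parts $v_k$.* Let $\partial_j$ range over an orthonormal basis of $V^\perp$, and put $S_k=\sum_j(\partial_jf_k)^2$. The Maurey–Pisier inequality, applied conditionally on $\Pi_VW$, gives
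$$\|v_k\|_q\le\tfrac\pi2\sqrt q\,\|S_k\|_{q/2}^{1/2}.$$
By hypercontractivity, $\|S_k\|_2\le\sum_j\|\partial_jf_k\|_4^2\le3^kk$.

Write $\partial_jf_k=I_{k-1}(A_j)$ as a multiple integral. By the product formula, the component of $S_k$ in the chaos of order $2k-2$ is $I_{2k-2}(\sum_jA_j\otimes A_j)$. Its squared norm is at most
$$(2k-2)!\sum_{j,l}(A_j\cdot A_l)^2=\binom{2k-2}{k-1}\big\|\Pi_{V^\perp}\Gamma_k\Pi_{V^\perp}\big\|_{\rm HS}^2\le4^k\kappa k .$$
The last step holds because this matrix has operator norm at most $\kappa$ and trace at most $k$. The other components of $S_k$ have order at most $2k-4$. By hypercontractivity again,
$$\|S_k\|_{q/2}\le q^{k-1}2^k\sqrt{\kappa k}+q^{k-2}3^kk .$$
As $q\rho^2=2L$, it follows that
$$\Big\|\sum_{k=1}^{k_0}\rho^kv_k\Big\|_q\le C(L)\big(\kappa^{1/4}+q^{-1/2}\big).$$
Choose $\kappa$, and then $\rho_0$, so that this is at most $1/e$. Then $|\sum_k\rho^kv_k|\le1$ outside an event of probability at most $e^{-q}$.

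Adding the three parts proves the lemma, since $2e^{-q}\le e^{-L/\rho^2}$. $\blacksquare$

A polynomial of degree $N$ that is typically of size $M^N$ can have a mean of order $(M\sqrt N)^N$, up to exponential factors, as $x_1^N$ shows. The last lemma replaces $\sqrt N$ by $\varepsilon\sqrt N$ after fixing a number of directions that does not depend on $N$.

**Lemma 7.3.** For every $\varepsilon\in(0,1)$ there are $d$ and $N_0$ with the following property. Let $N\ge N_0$ and $M\ge1$, and let $P$ be a real polynomial of degree at most $N$ with $\mathbb P(|P(W)|>M^N)\le1/200$. Then there is a subspace $V$ of dimension at most $d$ such that, for every subspace $V'\supset V$ of dimension at most $d+2$,
$$\big|\mathbb E\,P(w+\Pi_{V'^\perp}W)\big|\le(50M\varepsilon\sqrt N)^N\qquad(w\in V',\ |w|\le\varepsilon\sqrt N).$$

**Proof.** Put $r=\varepsilon\sqrt N$ and $\rho=1/(2r)$, with $N$ so large that $\rho\le1/10$. Define
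$$E=\{x:\max(|P(x)|,|P(-x)|)>M^N\},\qquad g(y)=\frac1\rho\int_0^\rho T_u\mathbf 1_E(y)\,du .$$

*Step 1: $P$ is bounded where $g\le1/2$.* Let $g(y)\le1/2$. By Fubini's theorem, there is $x$ such that $uy+\sqrt{1-u^2}\,x\notin E$ for a set of $u\in[0,\rho]$ of measure at least $\rho/2$. The image of this set under $\tau=u/\sqrt{1-u^2}$ lies in $[0,1]$ and has measure at least $\rho/2$.

Let $P_*$ be the even or the odd part of $P$, and let $N'\in\{N-1,N\}$ have the corresponding parity. Outside $E$ we have $|P_*|\le M^N$. The function
$$\tau\mapsto(1+\tau^2)^{N'/2}\,P_*\Big(\frac{x+\tau y}{\sqrt{1+\tau^2}}\Big)$$
is a polynomial of degree at most $N'$, whose coefficient of $\tau^{N'}$ is $P_*(y)$. It is bounded by $(\sqrt2M)^N$ on the set above. Pólya's inequality gives $|P_*(y)|\le(8\sqrt2M/\rho)^N$. Hence
$$g(y)\le1/2\quad\Longrightarrow\quad|P(y)|\le2(23Mr)^N.\tag{12}$$

*Step 2: $g$ rarely exceeds $1/2$.* We have $g=T_\rho f$, where $f=\sum_k(\mathbf 1_E)_k/(k+1)$ satisfies $\|f\|_2\le\mathbb P(W\in E)^{1/2}\le1/10$. Apply Lemma 7.2 to $10f$ with $L=1+\varepsilon^{-2}$. For large $N$, it gives a subspace $V$ of dimension at most $d$ with
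$$\mathbb P\big(g(W)>2/5,\ |\Pi_VW|\le2r\big)\le e^{-4r^2-4N}.$$

The total variation bound for shifted Gaussian laws shows that $g$ is $\rho$-Lipschitz. Fix $V'$ and $w$ as in the statement, and put $Y=w+\Pi_{V'^\perp}W$. The events $\{g(Y)>1/2\}$ and $\{|\Pi_{V'}W-w|\le1\}$ are independent, and together they imply the event in the last display. The second has probability at least $c_de^{-2r^2}$, with $c_d>0$ depending only on $d$. So for large $N$,
$$\mathbb P(g(Y)>1/2)\le e^{-3N}.$$

*Step 3: conclusion.* By (12), the Cauchy–Schwarz inequality and hypercontractivity,
$$\mathbb EP(Y)^2\le4(23Mr)^{2N}+3^Ne^{-3N/2}\,\mathbb EP(Y)^2 .$$
For $N\ge2$ we have $3^Ne^{-3N/2}\le1/2$. Therefore $\mathbb E|P(Y)|\le2\sqrt2\,(23Mr)^N\le(50Mr)^N$. $\blacksquare$

**Remark 7.4.** Small Gaussian rotations, and structure theorems for poorly anticoncentrated polynomials, appear in the work of Kane (2012 and references there). The bound on $v_k$ is a crude form of the chaos estimates of Latała (2006). Those results have constants that depend on the degree. Our application needs both the dimension $d$ and the base 50 in Lemma 7.3 to be independent of it.
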